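\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous gradients for the Perona-Malik equation]{Convex integration and infinitely many solutions with continuous gradient to the Perona-Malik equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge2$ the Perona-Malik equation has infinitely many local-in-time weak solutions with \emph{continuous} gradient, for an open and dense set of smooth transcritical data on a torus. The same holds for the Neumann problem on a box, for data that are subcritical on the boundary. The solutions are $C^1$ in space-time if $n\ge3$ or if the initial slope is less than $\sqrt2$. For a nonempty open set of transcritical data they exist for all time. These statements are false in dimension one. We first construct a subsolution that is exact in the whole subcritical region, by duality and a weighted estimate at the critical interface. We then remove its defect by a convex integration scheme in which the gradients converge uniformly.
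\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{PM}
\begin{cases}u_t=\dv\sigma(Du)&\text{in }\Omega_T=\Omega\times(0,T),\\ u(x,0)=u_0(x),&x\in\Omega,\end{cases}
\qquad \sigma(p)=\frac{p}{1+|p|^2}.
\end{equation}
Here $\Omega$ is either a torus $\R^n/\prod 2L_i\Z$, or a box $\prod(0,L_i)$ with the condition $\partial u/\partial\mathbf n=0$ on $\partial\Omega$. On the torus, every smooth $u_0$ is called \emph{admissible}. On the box, $u_0$ is admissible if its even periodic extension is smooth and $|Du_0|<1$ on $\partial\Omega$.

{\sc Perona \& Malik} \cite{PM} proposed (\ref{PM}) in order to denoise an image without blurring its edges. The equation diffuses in all directions at \emph{subcritical} points, where $|Du|<1$. At \emph{supercritical} points, where $|Du|>1$, it runs backward along $Du$. Since $Du_0$ vanishes somewhere, a datum with $\max|Du_0|>1$ has points of both kinds and is called \emph{transcritical}. A continuous function $u$ with bounded spatial gradient is a \emph{weak solution} if, for all $\zeta\in C^\infty(\bar\Omega_T)$ and $0\le t<T$,
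\begin{equation}\label{weak}
\int_\Omega (u\zeta)(x,t)\,dx+\int_0^t\!\!\int_\Omega\big(\sigma(Du)\cdot D\zeta-u\zeta_t\big)=\int_\Omega u_0(x)\zeta(x,0)\,dx .
\end{equation}

For transcritical data, two kinds of existence results are known; see \cite{CFP} for a recent account. The first concerns Lipschitz solutions. {\sc Zhang} \cite{Zh} for $n=1$, and {\sc Kim \& Yan} \cite{KY1,KY2,KY3} for all $n$, obtained infinitely many of them from any nonconstant smooth datum. Their convex integration mixes subcritical and supercritical gradients on arbitrarily fine scales. The gradient is discontinuous, and no interface separates the two regimes.

The second concerns solutions with continuous gradient, which have been found only for special data. When $n=1$, such a solution solves a uniformly parabolic equation in reversed time near every supercritical point. This forces $u_0$ to be analytic there; see {\sc Kawohl \& Kutev} \cite{KK} and {\sc Kichenassamy} \cite{Ky}. Moreover, no transcritical $C^1$ solution is global when $n=1$, by \cite{KK} and {\sc Gobbino} \cite{Go}. {\sc Ghisi \& Gobbino} constructed local classical solutions for a dense set of one-dimensional data \cite{GG1}, and global radial ones for $n\ge2$ \cite{GG2}. In these constructions the supercritical part of the datum is an output and cannot be prescribed. It has therefore been expected that $C^1$ regularity is incompatible with general transcritical data; see the introduction of \cite{KY1}.

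We prove that this obstruction is peculiar to dimension one.

\begin{thm}\label{thm1}
Let $n\ge2$. Let $u_0$ be admissible and transcritical, and suppose that
\begin{equation}\label{reg}
D\big(|Du_0|^2\big)\ne0\quad\text{on the set }\{|Du_0|=1\}.
\end{equation}
Then, for some $T>0$, problem $(\ref{PM})$ has infinitely many weak solutions with $Du$ continuous on $\bar\Omega_T$. They all have the same supercritical region, coincide outside it, and are classical where $|Du|<1$. If $n\ge3$, or if $\max|Du_0|<\sqrt2$, they belong to $C^1(\bar\Omega_T)$.
\end{thm}

Condition (\ref{reg}) is open in $C^2$. By Sard's theorem, for any smooth $u_0$ it holds for $\lambda u_0$ for almost every $\lambda>0$. Thus Theorem \ref{thm1} covers an open and dense set of admissible transcritical data. In particular it applies to nowhere analytic functions of $x_1$ alone, although none of the resulting solutions can be a function of $(x_1,t)$ alone.

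\begin{thm}\label{thm2}
Let $n\ge2$. Let $\bar u_0$ be admissible with $\max|D\bar u_0|=1$, and suppose that $|D\bar u_0|^2$ has a negative definite Hessian wherever it equals $1$. Then every admissible transcritical $u_0$ sufficiently close to $\bar u_0$ in $C^{2n+12}$ gives rise to infinitely many weak solutions in $C^1(\bar\Omega\times[0,\infty))$. They become subcritical and classical in finite time.
\end{thm}

An example is $\bar u_0=n^{-1/2}\sum\cos x_i$ on $(0,\pi)^n$. We do not claim global existence for all the data of Theorem \ref{thm1}, nor H\"older continuity of $Du$. We also leave open whether $u_t$ can be made continuous when $n=2$ and $\max|Du_0|\ge\sqrt2$.

Let us describe the two parts of the proof.

For $n\ge2$ and $|p|>1$, the matrix $D\sigma(p)$ is indefinite. Small waves in its null directions solve the linearized equation, and their quadratic interaction can correct a defect in the flux. This is the mechanism of {\sc Nash} \cite{Na}, as developed for the Euler equations by {\sc De Lellis \& Sz\'ekelyhidi} \cite{DS}. The closest scheme to ours is that of {\sc Chen, Vasseur \& Yu} \cite{CVY} for continuous solutions of $2\times2$ conservation laws, and we follow them in using locally frozen directions and second order correctors. The difficulty is that each wave interacts resonantly with itself, creating an error as large as the one it removes. In \cite{CVY} this term is assumed to be small, and here it is not. We absorb it in a positive Riesz product formed from more than $|p|^2$ null directions. In the plane there are only two such directions, which explains the number $\sqrt2$. For larger slopes we insert time-periodic layers at the zeros of the wave. The use of the time derivative to cancel a resonant error is in the spirit of \cite{BV}.

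These waves are unavailable where $|Du|\le1$. We therefore need a subsolution that solves the equation exactly in that region, up to an unknown moving interface on which the equation degenerates. Its defect must also point into a prescribed cone, close to the direction $-Du$. We treat the defect as a one-sided control and obtain it by duality. For the adjoint problem, the sign condition bounds the backward part of the energy by a trace on the interface. Differentiating the equation $s$ times creates a drift of size $s$ across the interface, a familiar effect for degenerate equations \cite{KN}. A singular weight turns this drift into a gain that dominates the trace.

Section 2 contains preliminaries. Section 3 reduces the existence of solutions to that of a subsolution, given a perturbation property which is established in Section 4. Section 5 is devoted to the adjoint estimate. In Section 6 we construct the subsolution and prove both theorems.

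\section{Some preliminary results}

\subsection{The flux near a supercritical gradient}
For $p\ne0$ put $z=|p|^2-1$, $\nu=p/|p|$ and $g=1/(2+z)$. Then
\begin{equation}\label{a}
\begin{split}
a(p)&:=D\sigma(p)=g(I-\nu\otimes\nu)-zg^2\,\nu\otimes\nu,\\
Q_p(\xi)&:=\tfrac12D^2\sigma(p)[\xi,\xi]=-2g^2(p\cdot\xi)\xi+g^2\big(4g(p\cdot\xi)^2-|\xi|^2\big)p .
\end{split}
\end{equation}
For $|p|>1$ let $b=\sqrt{gz}$, $\kappa=b/g\ge\sqrt z$ and $q=2g^3|p|$; note that $\kappa b=z$. If $\omega,\omega'$ are unit vectors orthogonal to $p$, and $\xi=\nu+b\omega$, $\xi'=\nu+b\omega'$, substitution gives
\begin{equation}\label{null}
\begin{gathered}
a\xi\cdot\xi'=-gb^2(1-\omega\cdot\omega'),\\
Q_p(\xi)=-q(\nu+\kappa\omega),\qquad(\nu+\kappa\omega)\cdot\xi=|p|^2 .
\end{gathered}
\end{equation}
In particular $a\xi\cdot\xi=0$. When a function $u$ is given, these quantities are evaluated at $p=Du$ unless we say otherwise.

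\subsection{Localized plane waves}
As in \cite{Zh,KY2}, we satisfy the linear constraint by means of potentials.

\begin{lem}\label{wave}
Let $U\subset\R^{n+1}$ be open and $k\in\R^n\setminus\{0\}$. Let $\alpha$ and $A$ be a complex scalar and a complex vector field in $C_c^\infty(U)$, with $A\cdot k=0$. Then there are $\varphi,\psi\in C_c^\infty(U)$ such that $\varphi_t=\dv\psi$ and, as $\lambda\to\infty$,
\[
(D\varphi,\psi)=(\alpha k,A)e^{i\lambda k\cdot x}+O(1/\lambda),\qquad|\varphi|+|\varphi_t|=O(1/\lambda).
\]
\end{lem}
\begin{proof}
Take $\varphi=\dv V$ and $\psi_j=\partial_tV_j+\sum_l\partial_lW_{jl}$, where
\[
V=-\frac{\alpha k}{\lambda^2|k|^2}e^{i\lambda k\cdot x},\qquad W_{jl}=\frac{A_jk_l-A_lk_j}{i\lambda|k|^2}e^{i\lambda k\cdot x}.\qedhere
\]
\end{proof}

\subsection{An interior estimate under a one-sided bound}
Throughout, $r=n+8$, $s\ge2n+10$ is an even integer, and $\Lambda^s=(1-\Delta)^{s/2}$. We write $[f]_B$ for the root mean square of $f$ over $B$.

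\begin{lem}\label{local}
Let $B$ be a ball of radius $d\le1$, let $|e|=1$, and let $\theta$ be smooth. Suppose that $\int\gamma\,\partial_e\Lambda^s\theta\ge-N\|\gamma\|_{H^r}$ for all $0\le\gamma\in C_c^\infty(2B)$. Then
\[
\sup_B\big(|\partial_e\theta|+d|D\partial_e\theta|\big)\le C_s\min\big\{[D\theta]_{2B},\,d^{-1}[\theta]_{2B}\big\}+C_sd^2N .
\]
\end{lem}
\begin{proof}
Let $f(y)=(\partial_e\theta)(x_B+dy)$, where $x_B$ is the center of $B$, and let $\mathcal P=(d^2-\Delta)^{s/2}$. By scaling, $\int\gamma\mathcal Pf\ge-Cd^{s-r-n/2}N\|\gamma\|_{H^r}$ for $0\le\gamma\in C_c^\infty(B_2)$. Fix $0\le\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. Given any $\gamma\in C_c^\infty(B_{3/2})$, we test with $\|\gamma\|_\infty\chi\pm\gamma$. Since $H^r\subset L^\infty$, this gives
\[
\|\mathcal Pf\|_{H^{-r}(B_{3/2})}\le C_s\big(\|f\|_{H^{-1}(B_2)}+d^2N\big).
\]
The interior estimate for $\mathcal P$ is uniform in $d\le1$. It bounds the norm of $f$ in $H^{s-r}(B_1)\subset C^1(\bar B_1)$ by the same quantity. Finally, $\|f\|_{H^{-1}(B_2)}$ is bounded by a constant times each entry of the minimum.
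\end{proof}

\section{General setup for existence}

\subsection{Subsolutions and the perturbation property}

\begin{defn}\label{subsol}
Let $u$, $Du$ and $\beta$ be bounded and continuous on $\bar\Omega\times[0,T)$, and let (\ref{weak}) hold with $\beta$ in place of $\sigma(Du)$. Put
\[
S=\{(x,t)\in\Omega_T:|Du|>1\},\qquad R=\beta-\sigma(Du),\qquad\gamma=-R\cdot\nu .
\]
We call $(u,\beta)$ an \emph{$(\eta,\eta')$-subsolution} if the \emph{defect} $R$ vanishes outside $S$, the functions $u,\beta$ are smooth in $S$, and
\begin{equation}\label{sub}
0<\gamma\le\eta'z^3,\qquad|R+\gamma\nu|\le\eta\sqrt z\,\gamma\qquad\text{in }S .
\end{equation}
\end{defn}

Let $\bar M>1$ and $K=n+2$. We say that \emph{property} (P) holds if there are $0<c_0<1<C_0$ for which the following is true. Suppose we are given
\begin{itemize}
\item a vector $p_0$ with $1<|p_0|\le\bar M$, with associated quantities $z_0,\nu_0$, and a vector $w\perp p_0$ with $|w|\le c_0\sqrt{z_0}$;
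\item numbers $0<\eps\le\rho\le z_0/C_0$ and $\tau>0$;
\item an open set $U\subset\R^{n+1}$, a smooth $u$ with $|Du-p_0|\le\rho$ in $U$, and $\chi\in C_c^\infty(U;[0,1])$.
\end{itemize}
Then there are $\varphi,\psi,P\in C_c^\infty(U)$ with $\varphi_t=\dv\psi$ such that, in $U$,
\begin{enumerate}
\item[(a)] $|\varphi|\le\tau$ and $|D\varphi|\le C_0\eps$;
\item[(b)] $\big|\psi-\sigma(Du+D\varphi)+\sigma(Du)-\eps^2(P\nu_0+\chi^2w)\big|\le C_0\eps^2\rho/z_0$;
\item[(c)] $c_0\chi^2-c_0/(2K)\le P\le C_0$.
\end{enumerate}
If one can also arrange $|\varphi_t|\le\tau$, we speak of \emph{property} (P$'$).

\subsection{A general existence theorem}

\begin{thm}\label{general}
Let $1<M<\bar M$ and assume {\rm(P)}. There are $\eta,\eta'>0$ with the following property. Let $(\underline u,\underline\beta)$ be an $(\eta,\eta')$-subsolution with $|D\underline u|\le M$, and let $\tau>0$. Then there is a weak solution $u$, with $Du$ continuous on $\bar\Omega\times[0,T)$, such that
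\[
|u-\underline u|\le\tau,\qquad u=\underline u\ \text{ outside }S,\qquad1<|Du|\le\bar M\ \text{ in }S .
\]
If {\rm(P$'$)} holds and $\underline u_t$ is continuous, then $u_t$ can be taken continuous.
\end{thm}
\begin{proof}
Put $\alpha=1/(4KC_0)$, $\eta=\alpha c_0$ and $\vartheta=1-\alpha c_0/4$. The constants below depend only on $n,M,\bar M$, and $\eta'$ is taken small compared with them.

1. Let $(u,\beta)$ be an $(\eta,\eta')$-subsolution with $|Du|\le\bar M$. Since $S$ has dimension $n+1$, it has arbitrarily fine locally finite covers by open sets $U_k\subset\subset S$ such that no point lies in more than $K$ of them. Let the subscript $k$ denote values at a chosen point of $U_k$, with $p_k$ the value of $Du$. We take the cover so fine that
\[
|Du-p_k|\le\eps_k:=\sqrt{\alpha\gamma_k},\qquad|R-R_k|\le\gamma_k^{3/2}\qquad\text{in }U_k .
\]
Then $\gamma=\gamma_k+O(\gamma_k^{3/2})$ in $U_k$, and $z/z_k$ is close to $1$ by (\ref{sub}). Choose $\chi_k\in C_c^\infty(U_k;[0,1])$ with $\sum\chi_k^2=1$ in $S$.

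Apply (P) in $U_1,U_2,\dots$ in turn, each time to the function obtained so far, with
\[
w_k=-\eps_k^{-2}(R_k+\gamma_k\nu_k),\qquad\rho_k=(1+2KC_0)\eps_k ,
\]
and with tolerance $\tau'\gamma_k$, where $\tau'>0$ is arbitrary. This is legitimate. Indeed, $|w_k|\le c_0\sqrt{z_k}$, and at any point of $U_k$ at most $K$ earlier perturbations are active, each with gradient at most $2C_0\eps_k$.

2. Let $\tilde u=u+\sum\varphi_k$ and $\tilde\beta=\beta+\sum\psi_k$. Then
\begin{equation}\label{incr}
|\tilde u-u|\le C\tau'\gamma,\qquad|D\tilde u-Du|\le C\sqrt\gamma ,
\end{equation}
and under (P$'$) also $|\tilde u_t-u_t|\le C\tau'\gamma$. The flux differences in (b) telescope, so the new defect is
\begin{align*}
\tilde R&=R+\sum\big(\eps_k^2P_k\nu_k-\chi_k^2(R_k+\gamma_k\nu_k)\big)+O(\gamma^{3/2}/z)\\
&=-\gamma\Big(1-\alpha\sum P_k\Big)\nu+O(\gamma^{3/2}/z).
\end{align*}
By (c), $c_0/2\le\sum P_k\le KC_0$. Also $\sqrt\gamma/z\le\sqrt{\eta'z}$. For small $\eta'$ we conclude that
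\[
\gamma/2\le\tilde\gamma\le\vartheta\gamma,\qquad\tilde z^3\ge\vartheta z^3,\qquad|\tilde R+\tilde\gamma\tilde\nu|\le C\sqrt{\eta'z}\,\gamma\le\eta\sqrt{\tilde z}\,\tilde\gamma .
\]
The series are locally finite in $S$, and their terms are bounded by $C\sqrt\gamma$, which tends to zero at $\partial S\cap\{t<T\}$. Hence they converge locally uniformly on $\bar\Omega\times[0,T)$, as does $\sum D\varphi_k$, and under (P$'$) also $\sum\partial_t\varphi_k$. Thus $(\tilde u,\tilde\beta)$ is an $(\eta,\eta')$-subsolution with the same set $S$.

3. Iterate, starting from $(\underline u,\underline\beta)$. After $j$ stages, $\gamma\le\vartheta^j\underline\gamma$. By (\ref{incr}), the total change of the gradient is at most $C\sqrt{\eta'}\,\underline z^{3/2}$. For small $\eta'$ this keeps $|Du|\le\bar M$ and $z\ge\underline z/2$ in $S$ throughout. The functions and their gradients converge uniformly, and the defects tend uniformly to zero. Under (P$'$) the time derivatives converge uniformly as well. For small $\tau'$ the limit has all the stated properties.
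\end{proof}

\section{Geometric considerations: Uniform reduction of the defect}

\begin{thm}\label{perturb}
Property {\rm(P)} holds for all $n\ge2$ and $\bar M>1$. Property {\rm(P$'$)} holds if $n\ge3$ or $\bar M<\sqrt2$.
\end{thm}

In this section $C$ and $O(\cdot)$ depend only on $n$ and $\bar M$. The symbol $o(1)$ denotes terms that become uniformly small when we first take a parameter $h$ small and then a frequency $\lambda$ large. Such terms can be absorbed in (a) and (b).

\subsection{Stationary waves and a Riesz product}
Assume that $n\ge3$ or $\bar M<\sqrt2$. Here $z,\nu,g,b,\kappa,q,a,Q$ are evaluated at $p_0$.

1. If $n\ge3$, fix an integer $J>\max\{2,\bar M^2\}$. Let $\omega_1,\dots,\omega_J$ be the vertices of a regular polygon on the unit circle of a plane in $p_0^\perp$ containing $w$, and put $m_j=(1+2w\cdot\omega_j/\kappa)/J$. If $n=2$, take $J=2$, $\omega_{1,2}=\pm\nu^\perp$ and $m_j=(1+w\cdot\omega_j/\kappa)/2$. For small $c_0$ we have in both cases
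\[
m_j>0,\quad\sum m_j=1,\quad\kappa\sum m_j\omega_j=w,\quad\mu_j:=m_j|p_0|^2\le\bar\mu<1 ,
\]
where $\bar\mu$ depends only on $n$ and $\bar M$. Let $\xi_j=\nu+b\omega_j$.

Take a smooth partition $\sum_l\chi_l^2=1$ subordinate to the open cubes of side $2h$ centered on $h\Z^{n+1}$. Label the cubes by parity with numbers $\iota(l)\in\{1,\dots,2^{n+1}\}$, so that overlapping cubes have different labels. Only cubes meeting $\supp\chi$ matter. For each of them, let $p_l$ be a value of $Du$ in that cube. Let $\xi_{j,l}$ be the null vector of $a(p_l)$ formed with the normalized projection of $\omega_j$ on $p_l^\perp$. Then $\xi_{j,l}=\xi_j+O(\rho/\sqrt z)$. With a constant $L$ to be fixed below, define
\[
f_j=\sqrt2\sum_l\chi_l\cos\big(\lambda L^j\iota(l)\,\xi_{j,l}\cdot x\big),\qquad\Theta=\eps q^{-1/2}\chi\sum_j\sqrt{m_j}\,f_j\xi_j .
\]
Apply Lemma \ref{wave} to each cosine, with amplitudes proportional to the pair $(\xi_{j,l},a(p_l)\xi_{j,l})$. We obtain $(\varphi_1,\psi_1)$ with
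\begin{equation}\label{first}
D\varphi_1=\Theta+O(\eps\rho/\sqrt z)+o(1),\qquad\psi_1=a(Du)D\varphi_1+o(1).
\end{equation}

2. Define
\[
P=\chi^2\prod_{j=1}^J\big(1+\mu_j(f_j^2-1)\big),\qquad G=Q(\Theta)+\eps^2(P\nu+\chi^2w).
\]
Then $(1-\bar\mu)^J\chi^2\le P\le C$, which gives (c). By (\ref{null}),
\begin{equation}\label{G}
G=\eps^2\chi^2\sum_j(f_j^2-1)\big[\mu_j\nu-m_j(\nu+\kappa\omega_j)\big]+G'.
\end{equation}
Each term of $G'$ contains either a factor $f_if_j$ with $i\ne j$, or at least two distinct factors $f_j^2-1$. The vector in square brackets is orthogonal to $\xi_j$.

Expand (\ref{G}) into modes $Ae^{i\lambda k\cdot x}$. At each point a bounded number of them are present, and $|A|\le C\eps^2$. Because of the labels, every mode of $f_j$ or of $f_j^2-1$ has
\[
k=n_j\xi_j+O(\rho/\sqrt z),\qquad L^j\le|n_j|\le2^{n+2}L^j .
\]
Hence, for a mode in the first sum of (\ref{G}), $A$ differs by $O(\eps^2\rho/\sqrt z)$ from its projection on $k^\perp$. We realize this projection by Lemma \ref{wave} with $\alpha=0$.

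For a mode of $G'$, we have $k=k^0+O(\rho/\sqrt z)$, where $k^0=\sum n_j\xi_j$ involves at least two indices. By (\ref{null}),
\[
ak^0\cdot k^0=-gb^2\sum_{i\ne j}n_in_j(1-\omega_i\cdot\omega_j).
\]
For large $L=L(n,J)$ the pair of the two largest indices dominates, so $|ak^0\cdot k^0|\ge z/C$. Since $|ak^0|\le C\sqrt z$, we have $ak\cdot k=ak^0\cdot k^0+O(\rho)$. Thus $|ak\cdot k|\ge z/C$ if $C_0$ is large. Put
\[
\alpha=-\frac{A\cdot k}{ak\cdot k}=O(\eps^2/z).
\]
Then $(A+\alpha\,ak)\cdot k=0$, and Lemma \ref{wave} realizes the amplitudes $(\alpha k,A+\alpha\,ak)$. Summing over all modes and taking real parts, we obtain $(\varphi_2,\psi_2)$ with
\begin{equation}\label{second}
|D\varphi_2|\le C\eps^2/z,\qquad\psi_2-aD\varphi_2=G+O(\eps^2\rho/\sqrt z)+o(1).
\end{equation}

3. Let $(\varphi,\psi)=(\varphi_1+\varphi_2,\psi_1+\psi_2)$. Then $|D\varphi|\le C\eps$ and $|\varphi|+|\varphi_t|=o(1)$. Taylor's formula and $|Du-p_0|\le\rho$ give
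\[
\sigma(Du+D\varphi)-\sigma(Du)=a(Du)D\varphi_1+aD\varphi_2+Q(\Theta)+O(\eps^2\rho/z)+o(1).
\]
Together with (\ref{first}) and (\ref{second}), this is (b). Property (P$'$) follows.

\subsection{A time-periodic transition layer}
A profile $f$ that changes sign contributes nothing to $f^2$ at its zeros. The next lemma makes up for this with a time derivative.

\begin{lem}\label{layer}
For every $\eta_0>0$ there are $\vartheta>0$, a smooth odd function $H(y)$ equal to $1$ for $y\ge2$, and a smooth function $\Psi(y,\tau)$, periodic in $\tau$ and zero for $|y|\ge1$, such that $f=H+\Psi_{yy}$ satisfies
\[
\chi^2f^2+\chi\vartheta\Psi_\tau\ge\chi^2-\eta_0\qquad\text{for all }y,\tau\text{ and all }\chi\in[0,1].
\]
\end{lem}
\begin{proof}
Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and put
\[
\Psi^0=\delta\zeta(y)\Big(y\cos\tau+\frac{y^2}2\sin\tau+\frac\delta4\sin2\tau\Big),\qquad f^0=y+\Psi^0_{yy}.
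\]
For $|y|\le\frac12$ and $\delta\le\frac14$ we have $f^0=y+\delta\sin\tau$, and
\[
\Psi^0_\tau=\frac{\delta^2}2-\delta f^0\sin\tau+\frac\delta2y^2\cos\tau\ge\frac{\delta^2}4-2\delta|f^0| .
\]
For $\frac12\le|y|\le1$ and small $\delta$ we have $|f^0|\ge\frac14$. Fixing such a $\delta$, we get $\Psi^0_\tau\ge\delta^2/4-C_1|f^0|$ on $|y|\le1$ for some $C_1$.

Let $A\ge1$ and $\Psi=A\Psi^0$. Choose $H$ with $H=Ay$ on $[0,1]$ and $H\ge1$ on $[1,\infty)$. For $|y|\ge1$ the assertion is clear. For $|y|\le1$ we have $f=Af^0$, and completing the square gives
\[
\chi^2f^2+\chi\vartheta\Psi_\tau\ge\chi\vartheta A\delta^2/4-C_1^2\vartheta^2/4 .
\]
Choose $\vartheta$ with $C_1^2\vartheta^2\le4\eta_0$, and then $A$ with $\vartheta A\delta^2\ge4$.
\end{proof}

\subsection{Arbitrary slopes in the plane}
Let $n=2$. Put $c_0=\frac12$, and apply Lemma \ref{layer} with $\eta_0=c_0/(2K\bar M^2)$. Let $\omega_\pm=\pm\nu^\perp$ and $m_\pm=(1+w\cdot\omega_\pm(p_0)/\kappa(p_0))/2$. We add two perturbations in succession, one for each sign, and omit the sign from the notation. Now $z,\nu,\omega,\dots$ are evaluated at the current gradient, which is smooth and within $C\rho$ of $p_0$.

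1. Let $\xi=\nu+b\omega$ near $\supp\chi$. Extend $\xi$ smoothly to $\R^3$, keeping $\xi\cdot\nu_0>0$ and making it constant outside a compact set. For each $t$, the integral curves of $\xi^\perp$ are graphs over $\nu_0^\perp$. Label each curve by its intersection with the line $\R\nu_0$. This gives a smooth phase $\Theta(x,t)$ with $D\Theta=k\xi$ and $k(x,t)>0$. On $\supp\chi$, the values of $k$ lie in a compact interval.

For $k$ in this interval and small $h$, we define a smooth profile $\Phi(\theta,\tau,k)$ of period $2$ in $\theta$. Put $y=\theta/(kh)$ for $|\theta|\le\frac12$. Extend the functions $H(y)$ and $k^2h^2\Psi(y,\tau)$ to all $\theta$ by even reflection at the half-integers. The first has mean zero. Let $\Phi$ be its second primitive of mean zero, plus the second function. In terms of the reflected variable $y$,
\[
\Phi_{\theta\theta}=f(y,\tau),\qquad\Phi_\tau=k^2h^2\Psi_\tau(y,\tau).
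\]
The mean $\langle f^2\rangle$ of $f^2$ in $\theta$ tends to $1$ as $h\to0$.

2. Put $\eps_1=\eps\sqrt{m/q(p_0)}$ and $\varpi=\lambda^2h^{-2}\eps_1q(p_0)|p_0|^2\vartheta$. Define
\[
V=\frac{\eps_1\chi}{\lambda^2k^2}\,\Phi(\lambda\Theta,\varpi t,k)\,\nu,\qquad\varphi=\dv V .
\]
Since $\nu\cdot\xi=1$, we have $\varphi=o(1)$ and
\[
D\varphi=\eps_1\chi f\xi+o(1),\qquad V_t=m\eps^2|p_0|^2\chi\vartheta\Psi_\tau\,\nu+o(1).
\]
Write $\nu+\kappa\omega=|Du|^2\nu+e$, where $e=\kappa\omega-z\nu$. Both $e$ and $a\xi$ are orthogonal to $\xi$. Hence the field
\[
Z=\eps_1\chi f\,a\xi-\eps_1^2q\chi^2\big(f^2-\langle f^2\rangle\big)e
\]
is a multiple of $\xi^\perp$ with mean zero in $\theta$. It can be written as $Z=k\,\Pi_\theta\,\xi^\perp$, with $\Pi(x,t,\theta,\tau)$ periodic in $\theta$ and supported in $\supp\chi$. The divergence free field $D^\perp[\lambda^{-1}\Pi(x,t,\lambda\Theta,\varpi t)]$ then equals $Z+o(1)$. Let $\psi$ be the sum of this field and $V_t$, so that $\varphi_t=\dv\psi$.

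By Taylor's formula and (\ref{null}), the expression $\psi-\sigma(Du+D\varphi)+\sigma(Du)$ equals
\[
m\eps^2\Big(\big(|p_0|^2G-z_0\chi^2\big)\nu_0+\chi^2(\kappa\omega)(p_0)\Big)+O(\eps^2\rho/z_0)+o(1),
\]
where $G=\chi^2f^2+\chi\vartheta\Psi_\tau$ satisfies $\chi^2-\eta_0\le G\le C$.

3. Adding the two perturbations gives (a) and (b), with
\[
P=\sum_\pm m_\pm\big(|p_0|^2G_\pm-z_0\chi^2\big)\ge\chi^2-\bar M^2\eta_0 .
\]
This is (c), and Theorem \ref{perturb} is proved.\qed

\section{An a priori estimate for the adjoint problem}

\subsection{The class $\K$}
We now work on the torus; in the case of a box we extend $u_0$ evenly. We treat two cases together. In \emph{Case I}, $u_0$ is as in Theorem \ref{thm1}, and $s$ will be chosen large. In \emph{Case II}, $s=2n+10$ and $u_0$ lies in a small $H^{s+2}$-neighborhood of the function $\bar u_0$ of Theorem \ref{thm2}.

Fix $\eta>0$. The constants $c,C$ depend on $n$, $\eta$ and $u_0$ in Case I, and on $n$, $\eta$ and $\bar u_0$ in Case II. They \emph{do not depend on $s$}, while constants $C_s$ may. None of them depends on small $T$ or on the function $u\in\K$ below. We write $\|\cdot\|$ for the spatial $L^2$-norm, and $F(u)=\dv\sigma(Du)$.

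Fix a small $\eps_0>0$. Let $\K$ be the set of functions $u$ with $u(0)=u_0$ such that, for $t,t'\in[0,T]$,
\[
\|u(t)-u_0\|_{H^s}\le1,\qquad\|u(t)-u(t')-(t-t')F(u_0)\|_{C^4}\le\eps_0|t-t'| .
\]
For small $T$, this is a nonempty compact convex subset of $C([0,T];H^{s-1})$. Fix $u\in\K$ and let $z=|Du|^2-1$. For small $\eps_0$, $T$ and a small neighborhood in Case II, we have the following.

\begin{enumerate}
\item[(G1)] At each time, $\{z>0\}$ is a union of at most $C$ open pieces $S'$ with disjoint closures. Each piece has a scale $\ell\in(0,1]$ such that, with $d=\dist(\cdot,\partial S')$,
\[
c\ell d\le z\le C\ell d\ \text{ and }\ d\le C\ell\ \text{ in }S',\qquad c\ell\le|Dz|\le C\ell\ \text{ on }\partial S'.
\]
The diameter of $S'$ is at most $C\ell$.
\item[(G2)] In Case I, $|Dz|\ge c$ where $|z|\le c$. In Case II, $z_t\le-c$ where $|z|\le c$; moreover, $|Dz|$ is as small as we wish where $|z|$ is small, provided $T$ and the neighborhood are small.
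\end{enumerate}

In Case I these facts follow from (\ref{reg}), with one piece and $\ell=1$. In Case II, $z$ is uniformly concave near each maximum point of $|D\bar u_0|$ and negative away from these points. Then (G1) holds with $\ell^2=\max_{S'}z$. At such a point, $\bar z=|D\bar u_0|^2-1$ satisfies $D\bar z=0$ and
\[
2D\bar u_0\cdot DF(\bar u_0)=a^{ij}\bar z_{ij}-2a^{ij}(\bar u_0)_{ik}(\bar u_0)_{jk}<0 ,
\]
because $a=\frac12(I-\nu\otimes\nu)$ is nonnegative, and is nonzero for $n\ge2$. This gives (G2).

Redefine $\nu(p)$ for $|p|<\frac12$ so that it is smooth, with $|\nu|\le1$. Put
\[
Y=\nu\cdot D,\qquad X=(I-\nu\otimes\nu)D,\qquad\text{so that}\quad D=X+\nu Y .
\]
By (\ref{a}), with $z_\pm=\max\{\pm z,0\}$,
\begin{equation}\label{coerc}
aD\theta\cdot D\theta\ge c|X\theta|^2+cz_-|Y\theta|^2-z_+|Y\theta|^2 .
\end{equation}

\subsection{Control of the backward term}
Let $\mathcal C(p)=\{0\}$ for $|p|\le1$. For $|p|>1$ define the closed convex cone
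\[
\mathcal C(p)=\big\{R:\ |R-(R\cdot\nu)\nu|\le-\tfrac\eta2\sqrt z\,R\cdot\nu\big\}.
\]
For smooth $\theta$ and a given time $t$, let
\[
N=N_t(\theta)=\sup\Big\{-\int\gamma\,\partial_e\Lambda^s\theta\,dx\Big\}\ge0 .
\]
The supremum is over unit vectors $e$ and smooth $\gamma\ge0$ with $\|\gamma\|_{H^r}\le1$, such that $-e$ is interior to $\mathcal C(Du(x,t))$ for all $x\in\supp\gamma$. The last condition holds if $z>0$ and $|e-\nu|\le c\sqrt z$ on $\supp\gamma$. By (G1), there is a constant $\delta_0>0$ such that $e=\nu(x_0)$ is allowed whenever
\begin{equation}\label{allowed}
\supp\gamma\subset\big\{x\in S':\ |x-x_0|\le\min\{\delta_0\ell,10\,d(x)\}\big\}.
\end{equation}
Let $\Gamma=\partial\{z(\cdot,t)>0\}$ and $\mathcal L=\int z_+|Y\theta|^2dx$. In the next result it is essential that the first constant is independent of $s$.

\begin{pro}\label{back}
For every $\varsigma>0$ and every smooth $\theta$,
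\[
\mathcal L\le C\int_\Gamma|Dz|\,\theta^2+\varsigma\|X\theta\|^2+C_{s,\varsigma}\|\theta\|\big(\|\theta\|+N\big).
\]
\end{pro}
\begin{proof}
It suffices to treat one piece $S'$. We use two small parameters, $\eps\le1/16$ and $\hat\delta$, and put $\delta=\hat\delta\ell$. Constants $C'$ may depend on $s$ and $\eps$, but not on $\hat\delta$.

1. By (G1), $\partial S'$ is a hypersurface with interior tangent balls of radius $c\ell$. Cover it by at most $C$ overlapping patches, each with a constant unit vector $e$ such that $e\cdot\mathbf n\ge\frac12$ and $|e\cdot\nu|\ge\frac12$ on the patch. Here $\mathbf n$ is the inner normal. Such an $e$ is obtained by normalizing the longer of $\mathbf n\pm\nu$ at one point of the patch. For small $\hat\delta$, the segments $x_0+\tau e$, $0<\tau<\delta/4$, issuing from the patches cover the layer $\{d<c\delta\}$. Hence
\begin{equation}\label{fub}
\int_{S'\cap\{d<c\delta\}}z|Y\theta|^2\le C\ell\sum_{\text{patches}}\int dS(x_0)\int_0^{\delta/4}\tau\,|Y\theta(x_0+\tau e)|^2\,d\tau .
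\end{equation}

Fix $x_0$ and put $\nu_0=\nu(x_0)$. We use the linear coordinates $x=x_0+\tau e+y$, with $y\perp\nu_0$. Consider the cone $\{0<\tau<\delta,\ |y|\le\eps\tau\}$, and the balls $2B_\tau$, where $B_\tau$ has center $x_0+\tau e$ and radius $\tau/16$. On these sets $\tau/4\le d\le2\tau$, and (\ref{allowed}) holds.

Let $\psi\ge0$ be smooth, supported in the unit ball of $\nu_0^\perp$, and of integral $1$. Put $\psi_\tau(y)=(\eps\tau)^{1-n}\psi(y/\eps\tau)$. Write $\langle\cdot\rangle_\tau$ for the average over the section $|y|\le\eps\tau$ of the cone, and define
\[
\Theta(\tau)=\int\psi_\tau\,\theta\,dy,\qquad\E(\tau)=\langle|D_y\theta|\rangle_\tau .
\]
Note that $\Theta(0+)=\theta(x_0)$, and that $|D_y\theta|\le|X\theta|+C\tau|D\theta|$ in the cone.

2. We show that $\Theta'$ is monotone up to controlled errors. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,\frac12]$ and zero on $[\frac34,\infty)$. For $0<\alpha<\delta/2$ put
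\[
G_\alpha(\tau)=\chi(\tau/\delta)\frac{(\tau-\alpha)_+^{s-1}}{(s-1)!},\qquad P(\alpha)=\iint G_\alpha\psi_\tau\,\partial_{\nu_0}\Lambda^s\theta\,dy\,d\tau .
\]
Derivatives of $G_\alpha\psi_\tau$ of order $j\le s-1$ are bounded by $C'\tau^{s-n-j}$. Therefore $\|G_\alpha\psi_\tau\|_{H^r}\le C'\delta^2$. Also $G_\alpha\ge G_{\alpha'}\ge0$ for $\alpha<\alpha'$. By the definition of $N$, after mollifying the test functions,
\begin{equation}\label{mono}
P(\alpha)\ge-C'\delta^2N,\qquad P(\alpha')\le P(\alpha)+C'\delta^2N\quad(\alpha<\alpha').
\end{equation}
We claim that, with $c_1=(-1)^{s/2}(e\cdot\nu_0)^{-s-1}$,
\begin{equation}\label{repr}
|P(\alpha)-c_1\Theta'(\alpha)|\le C'\Big(\E(\alpha)+\int_\alpha^\delta\E\,\frac{d\tau}\tau+\delta^{-2}\int_0^\delta\langle|\theta|\rangle_\tau\,d\tau\Big).
\end{equation}

To see this, write $\partial_{\nu_0}\Lambda^s=c_1\partial_\tau^{s+1}+\sum A_i\partial_{y_i}+A'$. The operators have constant coefficients, $A_i$ has order $s$, and $A'$ has order $s-1$. Moving $A'$ onto $G_\alpha\psi_\tau$ gives a contribution bounded by the last term of (\ref{repr}). A derivative of $G_\alpha\psi_\tau$ of order $s$ is supported in the cone. It is the sum of a function of size $\tau^{-n}$ on $\{\tau>\alpha\}$ and a surface density of size $\alpha^{1-n}$ on $\{\tau=\alpha\}$. So the operators $A_i$ contribute the first two terms.

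Next, $\partial_\tau\psi_\tau=-\dv_y(y\psi_\tau/\tau)$. By the Leibniz rule,
\[
\Theta^{(s+1)}-\int\psi_\tau\partial_\tau^{s+1}\theta\,dy=\sum_{j=1}^{s+1}\binom{s+1}j\int\partial_\tau^{j-1}\Big(\frac{y\psi_\tau}\tau\Big)\cdot\partial_\tau^{s+1-j}D_y\theta\,dy .
\]
Multiply by $G_\alpha$ and integrate by parts in $\tau$. The right-hand side again contributes the first two terms of (\ref{repr}). Finally,
\[
\int G_\alpha\Theta^{(s+1)}\,d\tau=\Theta'(\alpha)-\int_{\delta/2}^\delta G_\alpha^{(s+1)}\Theta\,d\tau ,
\]
and $|G_\alpha^{(s+1)}|\le C'\delta^{-2}$ on $[\delta/2,\delta]$. This proves (\ref{repr}).

3. By (\ref{mono}), (\ref{repr}) and Hardy's inequality, we may write $\pm\Theta'=\hat P+E$ on $(0,\delta/2)$, where
\begin{gather*}
\hat P\ge0,\qquad\hat P(\alpha')\le\hat P(\alpha)+C'\delta^2N\quad(\alpha<\alpha'),\\
\delta\int_0^{\delta/2}E^2\le C'\mathcal J,\qquad\mathcal J:=\delta\int_0^\delta\E^2+\delta^{-1}\int_0^\delta\langle\theta^2\rangle_\tau+\delta^4N^2 .
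\end{gather*}
Choose $\alpha_0\in(\delta/4,\delta/2)$ with $\Theta(\alpha_0)^2\le C'\mathcal J$. Then
\[
I:=\int_0^{\alpha_0}\hat P\le|\theta(x_0)|+C'\sqrt{\mathcal J},\qquad\alpha\hat P(\alpha)\le I+C'\delta^3N\quad(\alpha<\alpha_0).
\]
It follows that $\int_0^{\alpha_0}\alpha\hat P^2\,d\alpha\le I(I+C'\delta^3N)$, and therefore
\begin{equation}\label{oneD}
\int_0^{\delta/4}\tau\,\Theta'(\tau)^2\,d\tau\le8\,\theta(x_0)^2+C'\mathcal J .
\end{equation}

4. We have $\Theta'=(e\cdot\nu_0)\int\psi_\tau\partial_{\nu_0}\theta\,dy+O(\E)$. Lemma \ref{local} in $B_\tau$ compares this average with the value at the center $x=x_0+\tau e$, and gives
\[
|Y\theta(x)|\le2|\Theta'(\tau)|+C\E(\tau)+C_s\eps[D\theta]_{2B_\tau}+C\tau|D\theta(x)|+C_s\delta^2N .
\]
Insert this into (\ref{fub}) and use (\ref{oneD}). A point $x$ belongs to the cone or to a ball associated with $x_0$ only if $|x-x_0|\le Cd(x)$. Such $x_0$ form a subset of $\partial S'$ of measure at most $Cd(x)^{n-1}$. So Fubini's theorem turns the averages into volume integrals. Put $\mathcal D=\int z_+|D\theta|^2$. Since $z$ is comparable to $\ell\tau$, the left side of (\ref{fub}) is at most
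\begin{equation}\label{total}
C\int_{\partial S'}|Dz|\theta^2+C_s\eps^2\mathcal D+C'\big(\hat\delta\|X\theta\|^2+\hat\delta^2\mathcal D+\hat\delta^{-2}\|\theta\|^2+\hat\delta^2N^2\big).
\end{equation}

Cover the remaining set $S'\cap\{d\ge c\delta\}$ by balls of radius $c\delta/4$, centered in it, whose doubles have bounded overlap. In each ball apply Lemma \ref{local}, with $e$ the value of $\nu$ at the center and with the second entry of the minimum. Use $|Y\theta-\partial_e\theta|\le C\delta|D\theta|$ and $z\le C\ell^2$. The integral of $z|Y\theta|^2$ over this set is then bounded by the last three terms of (\ref{total}).

5. Finally, $\mathcal D\le\mathcal L+C\|X\theta\|^2$. Choose $\eps$ and then $\delta_1$ so small that, for $\hat\delta\le\delta_1$, the terms containing $\mathcal D$ and $X\theta$ sum to at most $\frac12\mathcal L+\frac\varsigma2\|X\theta\|^2$. Taking $\hat\delta^2=\min\{\delta_1^2,\|\theta\|/N\}$ finishes the proof.
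\end{proof}

\subsection{The weighted energy estimate}
With $a=a(Du)$ and summation over repeated indices, define
\[
\A v=\A_uv=\dv(aDv)-s\,(\partial_ka^{ij})\,\partial_{ijk}\Lambda^{-2}v .
\]
This is the part of $\Lambda^sF(u)$ that contains derivatives of $u$ of order higher than $s$. More precisely,
\begin{equation}\label{moser}
\|\Lambda^sF(u)-\A\Lambda^s(u-u_0)\|\le C_s .
\end{equation}
Indeed, by the chain rule, $\Lambda^sF(u)-\A\Lambda^su$ is a sum of smooth functions of $Du$ times products $D^{j_1}u\cdots D^{j_l}u$, with $2\le j_i\le s$ and $\sum(j_i-1)\le s+1$. All factors but one have order at most $(s+3)/2$ and are therefore bounded. Also $u_0\in H^{s+2}$.

\begin{thm}\label{adjoint}
Let $s$ be large in Case I, let the neighborhood be small in Case II, and let $T$ be small. Then, for all $u\in\K$ and all smooth $\theta(x,t)$ with $\theta(\cdot,T)=0$,
\[
\|\theta(t)\|\le C_s\int_t^T\big(\|\theta_t+\A^*\theta\|+N_{t'}(\theta)\big)\,dt' .
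\]
\end{thm}
\begin{proof}
1. Let $B=(Ya)\nu\cdot\nu$. We first show that
\begin{equation}\label{drift}
\A v=\dv(aDv)+sB\,Yv+\mathcal Rv,\qquad\|\mathcal Rv\|\le C_s(\|Xv\|+\|v\|).
\end{equation}
Put $\phi=\Lambda^{-2}v$. Commuting $X$ with $\Lambda^2$ gives $\|X\phi\|_{H^2}\le C(\|Xv\|+\|v\|)$. Up to errors of this size in $L^2$, we thus have $\phi_{ijk}=\nu_k\nu_l\phi_{ijl}$. Repeated use of this relation gives $\phi_{ijk}=\nu_i\nu_j\nu_kY\Delta\phi$, with the same errors. Since $\Delta\phi=\phi-v$, we obtain (\ref{drift}).

Where $|Du|>\frac12$, the vector $\nu$ is a unit eigenvector of $a$ with eigenvalue $-z/(2+z)^2$. Hence
\begin{equation}\label{B}
B=-\frac{2-z}{(2+z)^3}\,Yz .
\end{equation}

2. Fix a smooth nondecreasing $H$ with $0\le H\le1$, $\supp H'\subset[-2,2]$ and $H'\ge\frac14$ on $[-1,1]$. For small $\eps>0$ and $|\varkappa|\le\frac12$, put
\[
\mu=|Xz|^2+\eps^2,\qquad w=1+\varkappa H(z/\mu),\qquad\Xi=H'(z/\mu)/\mu .
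\]
No constant below depends on $\eps$ or $\varkappa$. We have $|D\mu|+|\mu_t|\le C\sqrt\mu$ and $\mu\Xi\le C$, and $|z|\le2\mu$ where $\Xi\ne0$. For each space or time derivative $\partial$ it follows that
\[
\partial w=\varkappa\,\Xi\big(\partial z+O(\sqrt\mu)\big),\qquad|Xw|+|z|^{1/2}|Yw|\le C|\varkappa|\sqrt\Xi .
\]
Let $h=\theta_t+\A^*\theta$. By (\ref{drift}) and integration by parts,
\begin{align*}
-\frac12\frac d{dt}\int w\theta^2={}&-\int w\,aD\theta\cdot D\theta-\int\theta\,aDw\cdot D\theta+\frac12\int(sB\,Yw-w_t)\theta^2\\
&-\frac s2\int w\theta^2\dv(B\nu)+\int\theta\,\mathcal R(w\theta)-\int w\theta h .
\end{align*}
Here $|aDw\cdot D\theta|\le C|\varkappa|\sqrt\Xi\,(|X\theta|+|z|^{1/2}|Y\theta|)$. By (\ref{coerc}) and Young's inequality, the right-hand side is at most
\begin{equation}\label{energy}
\begin{split}
&-c\|X\theta\|^2+C\mathcal L+C_s\|\theta\|(\|\theta\|+\|h\|)\\
&\qquad+\int\Big(C\varkappa^2+\frac\varkappa2(sB\,Yz-z_t)+C_s\sqrt\mu\Big)\Xi\,\theta^2 .
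\end{split}
\end{equation}

3. We bound the trace in Proposition \ref{back}. Take $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$, and define
\[
W=\zeta(z/\mu)\,\frac U\mu,\qquad U=|Dz|^2(I-\nu\otimes\nu)^2Dz+\eps^2Dz .
\]
Then $U\cdot Dz=\mu|Dz|^2$, $|U|\le C|Dz|\sqrt\mu$ and $|\dv U|\le C(|Dz|+\eps^2)$. Since $1/\mu\le4\Xi$ where $|z|\le\mu$,
\[
|\dv W|\le C|Dz|\,\Xi+C,\qquad|W\cdot D\theta|\le C|Dz|\sqrt\Xi\,\big(|X\theta|+\eps|D\theta|\big).
\]
The divergence theorem gives $\int_\Gamma|Dz|\theta^2=-\int_{\{z>0\}}\dv(\theta^2W)$. So, for every $\varsigma>0$,
\begin{equation}\label{trace}
\int_\Gamma|Dz|\theta^2\le\varsigma\|X\theta\|^2+\eps^2\|D\theta\|^2+C_\varsigma\int\big(|Dz|\,\Xi+1\big)\theta^2 ,
\end{equation}
where $C_\varsigma$ is independent of $s$.

4. Insert Proposition \ref{back} and (\ref{trace}) into (\ref{energy}), with $\varsigma$ small and independent of $s$. We obtain
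\[
-\frac12\frac d{dt}\int w\theta^2\le\int\mathfrak c\,\Xi\theta^2+C_s\|\theta\|(\|\theta\|+\|h\|+N)+C\eps^2\|D\theta\|^2 ,
\]
where
\[
\mathfrak c=C|Dz|+C\varkappa^2+\frac\varkappa2(sB\,Yz-z_t)+C_s\sqrt\mu .
\]
We claim that $\varkappa$ and $\mu_0>0$ can be chosen so that $\mathfrak c\le0$ on the set $\{\mu\le\mu_0,\ |z|\le2\mu\}$.

In Case I take $\varkappa=\frac12$. On this set $Xz$ is small, so $|Yz|\ge c$ by (G2), and $B\,Yz\le-c$ by (\ref{B}). Choose $s$ large and then $\mu_0$ small.

In Case II, $z_t\le-c$ on this set. Take $\varkappa<0$ so small that $C\varkappa^2-\frac\varkappa2z_t\le-c|\varkappa|/4$. The other terms are at most $C_s(|Dz|+\sqrt\mu)$. By (G2) they are negligible if $\mu_0$, $T$ and the neighborhood are small.

Outside this set $\Xi\le C/\mu_0$. Thus $\int\mathfrak c\,\Xi\theta^2\le C_s\|\theta\|^2$. Integrate in time, use $\frac12\le w\le\frac32$, and let $\eps\to0$. We get
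\[
\|\theta(t)\|^2\le C_s\int_t^T\|\theta\|\big(\|\theta\|+\|h\|+N\big)\,dt' ,
\]
and Gronwall's lemma gives the result.
\end{proof}

\section{Construction of a subsolution and proof of Theorems \ref{thm1} and \ref{thm2}}

The integer $s$ is now fixed as in Theorem \ref{adjoint}, and constants may depend on it.

\subsection{A solution with controlled defect}

\begin{pro}\label{fixed}
For small $T$ there are $u\in\K$ and $R\in L^\infty(0,T;H^r)$ such that $u_t=\dv(\sigma(Du)+R)$ and, almost everywhere,
\begin{equation}\label{R}
\|R(t)\|_{H^r}\le C_2t,\qquad R\in\mathcal C(Du),\qquad-R\cdot\nu\ge c_2\,t\,z_+^{s+2}.
\end{equation}
The constants $c_2,C_2>0$ do not depend on $T$. In Case II, $T$ can be chosen independently of $u_0$. If $u_0$ is even in each variable, $u$ can be taken even.
\end{pro}

Any $R$ satisfying (\ref{R}) has $C^7$-norm at most $Ct$, and vanishes outside $\{z>0\}$. By (G1), $d^2\le Cz$. Taylor's formula at $\Gamma$ therefore gives
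\begin{equation}\label{flat}
|R|+|DR|\le Ct\,z_+^3 .
\end{equation}

\begin{proof}
For $u\in\K$, let $\mathcal T(u)$ be the set of $u^\sharp\in\K$ such that
\begin{equation}\label{lin}
u^\sharp_t=F(u)+\Lambda^{-s}\A_u\Lambda^s(u^\sharp-u)+\dv R
\end{equation}
for some $R$ satisfying (\ref{R}). Here $z$, $\nu$ and $\mathcal C$ are computed from $u$. We look for a fixed point of $\mathcal T$.

1. Let $\varrho_j$ be a standard spatial mollifier of radius $c2^{-j}$, with $c$ small, and put
\[
R_0=-t\sum_{j\ge0}2^{-j(s+2)}\,\varrho_j*\big(\nu\,\mathbf 1_{\{z>2^{-j}\}}\big).
\]
On the support of the $j$th term we have $z\ge2^{-j-1}$, and only values of $\nu$ within $Cc2^{-j}$ of the local one are averaged. Hence $R_0\in\mathcal C(Du)$. Also $\|R_0\|_{H^{s+1}}\le Ct$. The term with $2^{-j}$ a small fixed fraction of $z$ gives $-R_0\cdot\nu\ge c_2tz_+^{s+2}$.

Write $R=R_0+R_1$ and $v=\Lambda^s(u^\sharp-u_0)$. Then (\ref{lin}) becomes
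\begin{equation}\label{lin2}
v_t=\A v+f+\Lambda^s\dv R_1,\qquad v(0)=0 ,
\end{equation}
where $f=\Lambda^sF(u)-\A\Lambda^s(u-u_0)+\Lambda^s\dv R_0$. By (\ref{moser}), $\|f\|\le C$.

2. Let $\mathcal W$ be the set of pairs $(v,R_1)$ with $\|v(t)\|\le C_3t$, $\|R_1(t)\|_{H^r}\le C_3t$ and $R_1\in\mathcal C(Du)$ almost everywhere. It is convex and weakly compact in $L^2(0,T;L^2\times H^r)$. Equation (\ref{lin2}) means that
\begin{equation}\label{dual}
\iint\big(-v(\theta_t+\A^*\theta)+R_1\cdot D\Lambda^s\theta\big)=\iint f\theta
\end{equation}
for all smooth $\theta$ vanishing at $t=T$.

For a given $\theta$, the supremum of the left side over $\mathcal W$ is at least
\[
C_3\int_0^Tt\,\big(\|\theta_t+\A^*\theta\|+N_t(\theta)\big)\,dt .
\]
To see this, take $R_1=-C_3t\gamma e$ with $(\gamma,e)$ nearly optimal for $N_t$. The choice can be made measurably from a countable family, because the constraint on $(\gamma,e)$ is open in $t$.

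By Theorem \ref{adjoint} and Fubini's theorem, this quantity is at least $\iint f\theta$ if $C_3$ is large. Hence no $\theta$ separates the functional $\theta\mapsto\iint f\theta$ from the compact convex set of functionals defined by $\mathcal W$. By the Hahn-Banach theorem, (\ref{dual}) has a solution in $\mathcal W$.

3. We check that $u^\sharp=u_0+\Lambda^{-s}v$ lies in $\K$. First, $\|u^\sharp-u_0\|_{H^s}\le C_3T\le1$. By interpolation, $u-u_0$ and $u^\sharp-u$ tend to zero in $C([0,T];H^{s-1})$ as $T\to0$, uniformly in $u\in\K$. The operators $\Lambda^{-s}\A\Lambda^s$ are uniformly bounded from $H^{s-1}$ to $H^{s-3}\subset C^4$, and $H^{r-1}\subset C^4$. So (\ref{lin}) gives $\|u^\sharp_t-F(u_0)\|_{C^4}\le\eps_0$ for small $T$. Thus $\mathcal T(u)\ne\emptyset$.

4. The set $\mathcal T(u)$ is convex. The graph of $\mathcal T$ is closed. Indeed, along a convergent sequence we may assume that the fields $R$ converge weakly in $L^2(0,T;H^r)$, and then (\ref{lin}) passes to the limit. On $\{z>0\}$, the pointwise conditions in (\ref{R}) are convex and depend continuously on $Du$. On $\{z\le0\}$ the limit field vanishes, by (\ref{flat}).

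A map from a compact convex subset of a Banach space to its nonempty convex subsets, with closed graph, has a fixed point \cite{BK}. A fixed point of $\mathcal T$ is the required function.

If $u$ is even, then $\mathcal T(u)$ is invariant under the coordinate reflections. By averaging, it contains an even element. So for even data the argument can be carried out among the even elements of $\K$.
\end{proof}

\subsection{Smoothing in the supercritical region}
The field $R$ is only measurable in time. We now return to $\Omega$ and correct this. In the case of a box, $z<0$ near $\partial\Omega$ for small $T$. There $R=0$ and $u$ is an even classical solution, so the Neumann condition holds.

\begin{lem}\label{smooth}
Let $\eta'>0$, and let $T$ be small. Then there is an $(\eta,\eta')$-subsolution $(\underline u,\underline\beta)$ with $\underline u_t$ continuous. Its supercritical region is $S=\{z>0\}\cap\Omega_T$, and $\underline u=u$ outside $S$. Moreover, $\|D\underline u-Du\|_\infty$ can be made arbitrarily small.
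\end{lem}
\begin{proof}
Let $\beta=\sigma(Du)+R$ and $V=\int_0^t\beta\,dt'$, so that $u=u_0+\dv V$. Extend $z$ to be constant in time outside $[0,T]$; it remains Lipschitz. Multiply a Whitney partition of unity of the open set $\{z>0\}\subset\Omega\times\R$ by a partition of unity of $(0,T)$. This gives a locally finite partition $\{\chi_k\}$ of $S$, with bounded overlap and with $|D\chi_k|\le C/z$. With space-time mollifiers $\varrho_k$, put
\[
\underline V=V+\sum_k\chi_k(\varrho_k*V-V),\qquad\underline u=u_0+\dv\underline V,\qquad\underline\beta=\underline V_t .
\]
These functions are smooth in $S$. The functions $V$, $DV$, $D^2V$, $\sigma(Du)$ and $F(u)$ are continuous. So, for sufficiently small radii, the quantities
\begin{gather*}
\underline u-u,\qquad D\underline u-Du,\qquad\underline\beta-\sigma(D\underline u)-\sum\chi_k\,\varrho_k*R,\\
\underline u_t-F(u)-\sum\dv(\chi_k\,\varrho_k*R)
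\end{gather*}
are bounded in $S$ by any prescribed positive continuous function.

The field $\sum\chi_k\,\varrho_k*R$ is an average of values of $R$ at nearby points. By (\ref{R}) and (\ref{flat}), these values lie in a cone of half the opening allowed in (\ref{sub}), have locally a positive lower bound, and have size at most $Ctz^3$. Hence (\ref{sub}) holds if $T$ is small.

Furthermore, the new defect and $\underline u_t-F(u)$ are $O(tz^2)$ in $S$, and they vanish outside $S$. Thus $\underline\beta$ and $\underline u_t$ are continuous on $\bar\Omega\times[0,T)$. Identity (\ref{weak}) is preserved, since the terms of the series have compact support in $S$ and their first order contributions are summable in $L^1$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $\max|Du_0|<M<\bar M$, with $\bar M<\sqrt2$ if $\max|Du_0|<\sqrt2$. Theorems \ref{general} and \ref{perturb} provide $\eta$ and $\eta'$. For small $T$, Proposition \ref{fixed} and Lemma \ref{smooth} provide an $(\eta,\eta')$-subsolution with $|D\underline u|\le M$. By Theorem \ref{general}, $\underline u$ is a uniform limit of weak solutions having the stated regularity on $\bar\Omega\times[0,T/2]$. These solutions have supercritical region $S$. Outside $S$ they equal the function of Proposition \ref{fixed}, which is a classical solution where $z<0$.

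If only finitely many of them were distinct on $\Omega_{T/2}$, then $\underline u$ would be one of them. Its defect $\underline R$ would then satisfy $\iint_{\Omega_{T/2}}\underline R\cdot D\zeta=0$ for all smooth $\zeta$. By approximation this would also hold for $\zeta=\underline u$. But $\underline R\cdot D\underline u=-\underline\gamma|D\underline u|$ is negative in $S$ and zero elsewhere, and $S$ meets $\Omega_{T/2}$. This contradiction proves the theorem, with $T/2$ in place of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Repeat the argument in Case II, with $1<M<\bar M<\sqrt2$. We obtain infinitely many $C^1$ solutions on $\bar\Omega\times[0,T/2]$, where $T$ is independent of $u_0$ in a neighborhood of $\bar u_0$.

By (G2), the function $z$ of Proposition \ref{fixed} satisfies $z_t\le-c$ where $|z|\le c$. If $u_0$ is close enough to $\bar u_0$, it follows that $z<0$ on $\bar\Omega\times[T/4,T/2]$. On this set all our solutions equal one classical subcritical solution.

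A periodic $C^{2+\alpha}$ datum with $\max|Du|<1$ generates a unique global classical solution, whose gradient obeys the maximum principle. See \cite{KK} and \cite[Theorem 2.1 and Lemma 2.2]{KY2}; in the periodic setting no boundary argument is needed. By uniqueness, evenness is preserved. Continuing with this solution from $t=T/2$ completes the proof.
\end{proof}

\end{document}
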